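\documentclass[10pt]{amsart}
\usepackage{amssymb,array}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{exa*}{Example}
\newtheorem*{exaA}{Example A}
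\newtheorem*{exaB}{Example B}

\title{Computing Euler Characteristics of Splitting Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of vector bundles on the projective line stratifies its base by splitting type. The Brill--Noether varieties of a curve of fixed gonality are unions of such strata. We determine the Hirzebruch class, and hence the $\chi_y$-genus and the topological Euler characteristic, of every splitting locus and every variety $W^r_d$ on a general curve of arbitrary genus and gonality. The answer is the heat kernel of an explicit random walk on a root lattice. We also give a positive formula for the polar degree of every balanced block Hankel determinant, and use it to count rational curves with prescribed derivative in any Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

Every vector bundle of rank $n$ on $\PP^1$ has the form $\cO(e)=\cO(e_1)\oplus\cdots\oplus\cO(e_n)$ with $e_1\le\cdots\le e_n$. A vector bundle $\cE$ on $B\times\PP^1$ therefore divides $B$ into \emph{splitting loci}
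\begin{equation}\label{eq:loci}
\Sigma_e(B)=\{b\in B:\cE_b\cong\cO(e)\}.
\end{equation}
The family $\cE$ is \emph{versal} if $B$ is smooth and the Kodaira--Spencer map $T_bB\to H^1(\End\cE_b)$ is surjective for all $b$. In that case $\Sigma_e(B)$ is empty or smooth of codimension $u(e)=h^1(\End\cO(e))$. Two classical questions lead to the Euler characteristics of these loci.

\begin{exaA}
Let $f:C\to\PP^1$ be a general cover of degree $n$ and genus $g$. The bundles $f_\star L$ form a versal family over $B=\Pic^d(C)$ \cite{Larson:refined}. The Brill--Noether variety
\[
W^r_d(C)=\{L\in\Pic^d(C):h^0(L)\ge r+1\}
\]
is a union of splitting loci. When $n$ is small compared with $g$ it is usually reducible, with components of different dimensions \cite{CookPowell--Jensen,Larson:refined}. One would like to know the Euler characteristics of $W^r_d(C)$ and of its components.
\end{exaA}

\begin{exaB}
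Let $L$ and $M$ be bundles on $\PP^1$ of degrees $d>0$ and $-d$, and suppose that they are \emph{balanced}: $H^1(\End L)=H^1(\End M)=0$. The extensions of $L$ by $M$ form a versal family over $B=\Ext^1(L,M)$, and the locus where the extension is a trivial bundle is the complement of a block Hankel determinant. The degree of the gradient map of this determinant counts rational curves in a Grassmannian with a given derivative. For line bundles $L$ and $M$ this is the number of rational functions with given critical points, which is a Catalan number \cite{Goldberg}.
\end{exaB}

For a curve with general moduli the question in Example~A has been answered. The genus of a one-dimensional $W^r_d$ was found by Pirola \cite{Pirola} and Eisenbud--Harris \cite{Eisenbud--Harris}. The topological Euler characteristic in all dimensions is due to Parusi\'nski--Pragacz \cite{Parusinski--Pragacz}, the holomorphic one to Anderson--Chen--Tarasca \cite{ACT:K} and Chan--Pflueger \cite{Chan--Pflueger}, and the $\chi_y$-genus to Anderson--Chen--Tarasca \cite{ACT:motivic}. All of this work requires $W^r_d$ to have the expected dimension. For curves of special gonality the fundamental classes of the loci \eqref{eq:loci} are known: H.~Larson showed that they are given by universal formulas \cite{Larson:universal}, and Larson--Larson--Vogt expressed them in terms of reduced words in the affine symmetric group \cite{LLV}. Euler characteristics have been computed in special cases, such as the hyperelliptic theta divisor \cite{Nakayashiki--Smirnov}, but we know of no general formula.

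We answer the question for every genus, gonality and splitting type. Theorem~\ref{thm:BN} below states that
\begin{equation}\label{eq:intro}
\chi_y\big(\Sigma_e(\Pic^dC)\big)=(\Delta^g\one_e)(0).
\end{equation}
Here $\Delta$ is an explicit difference operator on the root lattice of type $A_{n-1}$, defined in \eqref{eq:Delta}, and $\one_e$ is the indicator function of a finite set of lattice points determined by $e$. Compared with the results above:
\begin{itemize}
\item $W^r_d(C)$ may be reducible and of excess dimension; and
\item we obtain the entire Hirzebruch class of each splitting locus, whose leading term is the fundamental class.
\end{itemize}

The starting point is a recursion for characteristic classes under Hecke operators, which we set up in Section~\ref{sec:Hecke}. For Schubert cells in flag manifolds this recursion is due to Aluffi--Mihalcea \cite{Aluffi--Mihalcea} and Aluffi--Mihalcea--Sch\"urmann--Su \cite{AMSS}, and Chern--Schwartz--MacPherson classes in affine flag varieties are treated by Fan--Guo--Su--Xiong \cite{FGSX}. The main new step comes in Section~\ref{sec:formulas}. There we show that, on constant terms, the sum of the Hecke operators can be replaced by a differential operator which commutes with each of them. In Section~\ref{sec:BN} we deduce \eqref{eq:intro}. In Section~\ref{sec:Hankel} we turn to Example~B and express the degree of the gradient map, for all ranks of $L$ and $M$, as a number of closed walks on the same lattice. Appendix~\ref{sec:stacks} explains how the characteristic classes are defined on the stacks that we use.

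\section{Preliminaries}

We work over $\CC$, take cohomology with rational coefficients, and fix $n\ge2$. Cohomology classes on a stack are allowed to have components in infinitely many degrees.

\subsection{Chains of Vector Bundles}

A \emph{chain} is a sequence $\cdots\subset E_{-1}\subset E_0\subset E_1\subset\cdots$ of rank-$n$ bundles on $\PP^1$ such that $\deg E_k=k$ and $E_{k+n}=E_k(\infty)$. Our notation is as follows.

\begin{center}
\begin{tabular}{lp{0.74\textwidth}}
$\Bun^k$ & the stack of bundles on $\PP^1$ of rank $n$ and degree $k$.\\
$\cB$ & the stack of chains. For each $k$, the map $E_\bullet\mapsto E_k$ makes $\cB$ a complete flag bundle over $\Bun^k$.\\
$\pi_i:\cB\to\cB_i$ & for $0\le i<n$, the map which forgets the $E_k$ with $k\equiv i\bmod n$. It is the $\PP^1$-bundle of lines in $E_{i+1}/E_{i-1}$.\\
$x_k$ & the first Chern class of the line bundle $E_k/E_{k-1}$ on $\cB$. We have $x_{k+n}=x_k$.\\
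$\alpha_i$ & the class $x_{i+1}-x_i$, which is $c_1$ of the relative tangent bundle of $\pi_i$.\\
$\Lambda$ & the lattice $\{a\in\ZZ^n:a_1+\cdots+a_n=0\}$.
\end{tabular}
\end{center}

These stacks are smooth, and a family of bundles over $B$ is versal exactly when the map $B\to\Bun^k$ is smooth.

For $a\in\Lambda$ put $a_0=a_n-1$. Let $s_i:\Lambda\to\Lambda$, $0\le i<n$, be the involution which exchanges $a_i$ and $a_{i+1}$. In particular
\[
s_0(a_1,\ldots,a_n)=(a_n-1,a_2,\ldots,a_{n-1},a_1+1).
\]
We call $i$ an \emph{ascent} of $a$ if $a_i<a_{i+1}$, and a \emph{descent} if $a_i>a_{i+1}$. Let $E(a)$ be the split chain
\[
E(a)_k=\bigoplus_{j=1}^n\cO\Big(\big(a_j+1+\lfloor (k-j)/n\rfloor\big)\infty\Big).
\]
Its $j$th summand has degree $a_j$ when $k=0$, and grows at the steps $k\equiv j\bmod n$.

\begin{lem}
Every chain is isomorphic to $E(a)$ for exactly one $a\in\Lambda$.
\end{lem}

\begin{proof}
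A chain is determined by $E_0$ and a complete flag in $E_n/E_0$. Split $E_0$ into line bundles. The group $\Aut E_0$ acts on $E_n/E_0$ through a parabolic subgroup containing the diagonal matrices, so by the Bruhat decomposition the flag can be moved to a coordinate flag. This gives existence. The splitting type of $E(a)_j$ arises from that of $E(a)_{j-1}$ by replacing an entry $a_j$ with $a_j+1$, so the chain determines $a_j$.
\end{proof}

Let $\Sigma_a\subset\cB$ be the reduced locally closed substack of chains isomorphic to $E(a)$. Its normal space is the space of first-order deformations of $E(a)$:
\begin{equation}\label{eq:normal}
N_a=\bigoplus_{j<j'}\Big(H^1\big(\cO(a_j-a_{j'})\big)\oplus H^1\big(\cO(a_{j'}-a_j-1)\big)\Big).
\end{equation}
Write $\ell(a)=\dim N_a$. The function $\ell$ takes each value finitely many times and vanishes only at $a=0$. Thus $\Sigma_0$ is open and dense.

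\begin{lem}\label{lem:fibers}
Let $a\in\Lambda$ and $0\le i<n$.
\begin{enumerate}
\item If $a_i=a_{i+1}$ then $s_ia=a$ and $\Sigma_a$ is a union of fibers of $\pi_i$.
\item If $i$ is an ascent of $a$ and $b=s_ia$, then $\pi_i$ maps $\Sigma_b$ isomorphically to its image and $\pi_i^{-1}\pi_i(\Sigma_b)=\Sigma_a\sqcup\Sigma_b$. Hence $N_b$ is an extension of $N_a$ by the tangent line to the fiber at $E(b)$, and $\ell(b)=\ell(a)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
The fiber of $\pi_i$ through $E(a)$ is the projectivization of the plane $E_{i+1}/E_{i-1}$. Only two summands of $E(a)$ contribute to this plane, namely those which grow at steps $i$ and $i+1$. The corresponding coordinate lines give the chains $E(a)$ and $E(s_ia)$. Once the terms with $k\equiv i$ are forgotten, the second summand becomes the first one twisted by $\cO(a_{i+1}-a_i)$.

If $a_i=a_{i+1}$, the automorphisms of $\pi_i(E(a))$ therefore act on the plane through the whole of $GL_2$, and the fiber is one orbit. If $a_i<a_{i+1}$, they act through the Borel subgroup which preserves the second coordinate line. The fiber then consists of the fixed point $E(b)$ and one other orbit, which contains $E(a)$.
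\end{proof}

An \emph{ascending word} for $a$ is a sequence $(i_1,\ldots,i_\ell)$ such that the points $a^0=0$, $a^j=s_{i_j}a^{j-1}$ end at $a^\ell=a$ and each $i_j$ is an ascent of $a^{j-1}$. By Lemma~\ref{lem:fibers} its length is $\ell(a)$. A point without descents satisfies $a_1\le\cdots\le a_n\le a_1+1$, and so is zero. By induction on $\ell(a)$, every $a$ has an ascending word.

\subsection{Hirzebruch Classes}\label{sec:Hirzebruch}

The \emph{$\chi_y$-genus} is the unique invariant of varieties which is additive over stratifications and equals $\sum_p\chi(Z,\Omega^p_Z)\,y^p$ for $Z$ smooth and projective. Its value at $y=-1$ is the topological Euler characteristic. Throughout we put
\[
q=-y.
\]
Let $T_y$ be the multiplicative characteristic class associated to the series
\begin{equation}\label{eq:Q}
Q(\alpha)=\frac{\alpha(1+y)}{1-e^{-\alpha(1+y)}}-\alpha y=1+\frac{1+q}{2}\,\alpha+\big(\text{even powers }\alpha^2,\alpha^4,\ldots\big).
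\end{equation}
To each morphism of varieties $Z\to B$, Brasselet--Sch\"urmann--Yokura \cite{BSY} attach a \emph{Hirzebruch class} $T_{y\star}[Z\to B]$ in the Borel--Moore homology of $B$ with coefficients in $\QQ[y]$. For $B$ smooth we identify this with cohomology and set
\[
S(Z\to B)=T_{y\star}[Z\to B]\big/T_y(TB).
\]
The results of \cite{BSY} give the following properties.
\begin{itemize}
\item[(S1)] $S$ is additive over stratifications of $Z$, and $S(B\to B)=1$. If $Z\subset B$ has codimension $c$ then $S(Z\to B)$ has no terms of degree less than $2c$.
\item[(S2)] $S$ commutes with pull-back along smooth morphisms.
\item[(S3)] If $\pi:B\to B'$ is smooth and proper, with relative tangent bundle $T_\pi$, then $S(Z\to B')=\pi_\star\big(T_y(T_\pi)\,S(Z\to B)\big)$.
\item[(S4)] If $B$ is projective then $\int_BT_{y\star}[Z\to B]=\chi_y(Z)$.
\item[(S5)] At $y=-1$ the class $T_y$ is the total Chern class, and for $Z\subset B$ the class $T_{y\star}[Z\to B]$ is the Chern--Schwartz--MacPherson class $c_{SM}(Z)$.
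\end{itemize}
Property (S2) allows one to define $S$ on the stacks $\Bun^k$, $\cB_i$ and $\cB$, in such a way that (S1)--(S3) still hold. See Appendix~\ref{sec:stacks}.

\section{Hecke Operators}\label{sec:Hecke}

For a function $\varphi:\Lambda\to\QQ[y]$, set
\[
S(\varphi)=\sum_{a\in\Lambda}\varphi(a)\,S(\Sigma_a\to\cB).
\]
By (S1) this sum is finite in each degree, and its component of degree zero is $\varphi(0)$. Given a splitting type $e$ of degree $k=e_1+\cdots+e_n$, define
\[
\one_e(a)=\begin{cases}1&\text{if }E(a)_k\cong\cO(e)\\0&\text{otherwise.}\end{cases}
\]
Explicitly, if $k=mn+t$ with $0\le t<n$ then $\one_e(a)=1$ exactly when
\[
(a_1+m+1,\ldots,a_t+m+1,\;a_{t+1}+m,\ldots,a_n+m)
\]
is a permutation of $e$. By (S2), $S(\one_e)$ is the pull-back to $\cB$ of the class of the universal splitting locus $\Sigma_e(\Bun^k)$.

Define operators on functions by
\begin{equation}\label{eq:Delta}
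(\Delta_i\varphi)(a)=\begin{cases}\varphi(s_ia)-\varphi(a)&\text{if }a_i\le a_{i+1}\\ q\big(\varphi(s_ia)-\varphi(a)\big)&\text{if }a_i>a_{i+1}\end{cases}
\qquad\text{and}\qquad
\Delta=\sum_{i=0}^{n-1}\Delta_i.
\end{equation}
For $q\ge0$, the operator $\Delta$ generates the random walk on $\Lambda$ which follows each ascent at rate $1$ and each descent at rate $q$. On the cohomology of $\cB$ define
\[
P_i(\gamma)=\pi_i^\star\pi_{i\star}\big(Q(\alpha_i)\,\gamma\big).
\]
The next statement is the recursion of \cite{Aluffi--Mihalcea,AMSS}, in the form that we need.

\begin{pro}\label{pro:Hecke}
We have $(P_i-1-q)\,S(\varphi)=S(\Delta_i\varphi)$.
\end{pro}

\begin{proof}
The class $\alpha_i^2$ is pulled back from $\cB_i$, while $\pi_{i\star}1=0$ and $\pi_{i\star}\alpha_i=2$. By \eqref{eq:Q}, therefore, $P_i$ multiplies every class pulled back from $\cB_i$ by $1+q$. If $\varphi$ is $s_i$-invariant then $S(\varphi)$ is such a class, by Lemma~\ref{lem:fibers} and (S2), and both sides of the equality vanish.

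It remains to treat the indicator function of a point $b=s_ia$, where $i$ is an ascent of $a$. Lemma~\ref{lem:fibers}(2), together with (S3) and (S2), gives
\[
P_i\,S(\Sigma_b\to\cB)=\pi_i^\star\,S\big(\pi_i(\Sigma_b)\to\cB_i\big)=S(\Sigma_a\to\cB)+S(\Sigma_b\to\cB).
\]
This is as required, because $\Delta_i\varphi$ takes the value $1$ at $a$, the value $-q$ at $b$, and vanishes elsewhere.
\end{proof}

\section{Two Formulas for Splitting Loci}\label{sec:formulas}

We now solve the recursion in two situations, which correspond to Examples A and B.

\subsection{Tautological Classes}

Write $R\Gamma$ for the derived push-forward along $\PP^1$, and for $m\ge1$ set
\[
p^{(k)}_m=m!\,\ch_m\big(R\Gamma(E_k)\big),\qquad p_m=p_m^{(0)}.
\]
Additivity of the Chern character gives
\begin{equation}\label{eq:difference}
p^{(k)}_m=p^{(k-1)}_m+x_k^m.
\end{equation}
Let $R$ be the polynomial ring over $\QQ[y]$ on independent variables $x_1,\ldots,x_n$ of degree $1$ and $p_1,p_2,\ldots$ of degrees $1,2,\ldots$, completed with respect to this grading. Define $x_k,\alpha_i,p_m^{(k)}\in R$ by the formulas $x_{k+n}=x_k$, $\alpha_i=x_{i+1}-x_i$ and \eqref{eq:difference}. There is an evident homomorphism from $R$ to the cohomology of $\cB$.

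Let $r_i$ be the automorphism of $R$ which exchanges $x_i$ and $x_{i+1}$, and which fixes the other variables $x_j$ and all of the $p_m^{(i-1)}$. It is the identity modulo $\alpha_i$, so we can define
\[
\partial_if=\frac{f-r_if}{\alpha_i},\qquad \widetilde P_if=\partial_i\big(Q(\alpha_i)f\big).
\]
The operators $\partial_i$ are the affine divided differences studied by Lee \cite{Lee}.

\begin{lem}\label{lem:lift}
If $f\in R$ maps to $S(\varphi)$ then $(\widetilde P_i-1-q)f$ maps to $S(\Delta_i\varphi)$.
\end{lem}

\begin{proof}
Consider the closed subalgebra of $R$ generated by $x_i+x_{i+1}$, $x_ix_{i+1}$, the other $x_j$, and the $p_m^{(i-1)}$. Its elements are $r_i$-invariant and map to classes pulled back from $\cB_i$. The ring $R$ is free over it with basis $1,\alpha_i$. Both $\partial_i$ and $\pi_i^\star\pi_{i\star}$ are linear over this subalgebra, and both send $1$ to $0$ and $\alpha_i$ to $2$. Thus $\widetilde P_i$ induces $P_i$, and Proposition~\ref{pro:Hecke} applies.
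\end{proof}

\subsection{A Heat Kernel Formula}

\begin{thm}\label{thm:heat}
Let $\cE$ be a versal family of bundles of degree $k$ over a variety $B$. Suppose that
\begin{align*}
\ch_m\big(\cE|_{B\times\infty}\big)=0\quad\text{for }m\ge1, && \ch_m\big(R\Gamma(\cE)\big)=0\quad\text{for }m\ge2,
\end{align*}
and put $\theta=-\ch_1\big(R\Gamma(\cE)\big)$. Then for every splitting type $e$ of degree $k$,
\[
S\big(\Sigma_e(B)\to B\big)=\big(\exp(\theta\Delta)\one_e\big)(0)=\sum_{m\ge0}(\Delta^m\one_e)(0)\,\frac{\theta^m}{m!}.
\]
\end{thm}

\begin{proof}
The cohomology ring of $\Bun^k$ is generated by the K\"unneth components of the Chern character of the universal bundle \cite{Atiyah--Bott}. By Grothendieck--Riemann--Roch, it is equally generated by the Chern characters of the restriction to $\infty$ and of $R\Gamma$. So the class of $\Sigma_e(\Bun^k)$ is given by a series $f\in R$ in the power sums $x_1^m+\cdots+x_n^m$ and the elements $p_m^{(k)}$, and $f$ maps to $S(\one_e)$.

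By (S2) and our hypotheses, $S(\Sigma_e(B)\to B)$ is obtained from this series by setting $p_1^{(k)}=-\theta$ and all of the other generators to zero. The difference $p_m^{(k)}-p_m$ is a polynomial in the $x_j$ without constant term, so we may equally well substitute $x_j=0$, $p_1=-\theta$ and $p_2=p_3=\cdots=0$. Let $\ev:R\to\QQ[y]$ be the constant term, and let $D=-\partial/\partial p_1$. Taylor's formula gives
\begin{equation}\label{eq:Taylor}
S\big(\Sigma_e(B)\to B\big)=\sum_{m\ge0}\ev(D^mf)\,\frac{\theta^m}{m!}.
\end{equation}

Put $\widetilde\Delta=\sum_i(\widetilde P_i-1-q)$. We claim that
\begin{align}
\ev\circ D&=\ev\circ\widetilde\Delta,\label{eq:first}\\
D\circ\widetilde\Delta&=\widetilde\Delta\circ D.\label{eq:commute}
\end{align}
The operator $\partial_i$ lowers degree by one, so $\ev\circ\partial_i$ sees only terms of degree one. Together with \eqref{eq:Q} this gives $\ev\circ\widetilde P_i=\ev\circ\partial_i+(1+q)\ev$. For \eqref{eq:first} it is thus enough to compare $D$ with $\sum_i\partial_i$ on $x_1,\ldots,x_n$ and $p_1$. Reading indices modulo $n$, we have $\partial_{j-1}x_j=1$ and $\partial_jx_j=-1$, and the other $\partial_i$ kill $x_j$. Hence $\sum_i\partial_ix_j=0$. Since $p_1=p_1^{(-1)}+x_0$ we have $\partial_0p_1=-1$, and the other $\partial_i$ kill $p_1$. This proves \eqref{eq:first}.

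In the co-ordinates $x_j$, $p_m^{(i-1)}$ the operator $D$ is $-\partial/\partial p_1^{(i-1)}$, whereas $\widetilde P_i$ involves only $x_i$ and $x_{i+1}$. So $D$ commutes with each $\widetilde P_i$, which proves \eqref{eq:commute}.

For $m\ge1$ it follows that
\[
\ev\circ D^m=\ev\circ\widetilde\Delta\circ D^{m-1}=\ev\circ D^{m-1}\circ\widetilde\Delta,
\]
and by induction $\ev\circ D^m=\ev\circ\widetilde\Delta^m$. By Lemma~\ref{lem:lift} the element $\widetilde\Delta^mf$ maps to $S(\Delta^m\one_e)$, so its constant term is $(\Delta^m\one_e)(0)$. Substituting into \eqref{eq:Taylor} proves the Theorem.
\end{proof}

\begin{rem}
At the level of fundamental classes, the link between $\sum_i\partial_i$ and the first power sum is familiar from Lam's work on affine Schubert calculus \cite{Lam}.
\end{rem}

\subsection{Restriction to a Split Chain}

In this subsection $y=-1$. Write $(s_i\varphi)(a)=\varphi(s_ia)$, so that $Q(\alpha)=1+\alpha$ and Proposition~\ref{pro:Hecke} reads $P_iS(\varphi)=S(\varphi+s_i\varphi)$. The torus $T=(\CC^\times)^n$ acts on $E(a)$ by scaling the summands. This defines a map $BT\to\cB$, and we write $\gamma|_a$ for the pull-back of a class $\gamma$. The following is a form of Su's restriction formula \cite{Su}; see \cite{FGSX} for affine flag varieties.

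\begin{pro}\label{pro:restriction}
Let $(i_1,\ldots,i_\ell)$ be an ascending word for $a$. There is an ordering $\beta_1,\ldots,\beta_\ell$ of the weights of $T$ on $N_a$ such that, for all $\varphi$,
\[
S(\varphi)|_a\,\prod_{j=1}^\ell(1+\beta_j)=\big((1+\beta_1s_{i_1})\cdots(1+\beta_\ell s_{i_\ell})\varphi\big)(0).
\]
\end{pro}

\begin{proof}
Passing from $E(a^j)$ to $E(a^{j-1})$ changes only the steps at which two summands grow, so the action of $T$ on $E(a)$ induces an action on each $E(a^j)$. We use these actions to define the restrictions below. The chains $E(a^j)$ and $E(a^{j-1})$ are the two $T$-fixed points in a fiber of $\pi_{i_j}$. Let $\beta_j$ and $-\beta_j$ be the tangent weights there. By Lemma~\ref{lem:fibers}(2), the $\beta_j$ are the weights of $N_a$.

Localization on this fiber gives
\[
S(\varphi+s_{i_j}\varphi)|_{a^{j-1}}=\frac{1+\beta_j}{\beta_j}\,S(\varphi)|_{a^j}-\frac{1-\beta_j}{\beta_j}\,S(\varphi)|_{a^{j-1}},
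\]
which is to say that
\[
(1+\beta_j)\,S(\varphi)|_{a^j}=S(\varphi)|_{a^{j-1}}+\beta_j\,S(s_{i_j}\varphi)|_{a^{j-1}}.
\]
Apply this for $j=\ell,\ldots,1$. Since $\Sigma_0$ is open, we have $S(\psi)|_0=\psi(0)$ for every function $\psi$.
\end{proof}

\section{Application 1: Brill--Noether Loci on Curves of Fixed Gonality}\label{sec:BN}

Let $f:C\to\PP^1$ be a cover of degree $n$ by a smooth connected projective curve of genus $g\ge1$. If $L\in\Pic^d(C)$ then $f_\star L$ has degree $d-g+1-n$. We call $f$ \emph{versal} if
\[
H^1(C,\cO_C)\longrightarrow H^1(\PP^1,\End f_\star L)
\]
is surjective for every line bundle $L$ on $C$. Equivalently, every non-empty splitting locus is smooth of codimension $u(e)$ in its natural scheme structure. H.~Larson proved that the general cover of each degree and genus is versal \cite[Theorem~1.2]{Larson:refined}.

\subsection{The Genera of Splitting Loci}

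\begin{thm}\label{thm:BN}
Let $f:C\to\PP^1$ be a versal cover of degree $n$ and genus $g$, for example a general one. Let $\theta$ be the class of the theta divisor. For each splitting type $e$ of degree $d-g+1-n$, the locus $\Sigma_e=\{L\in\Pic^d(C):f_\star L\cong\cO(e)\}$ satisfies
\begin{align*}
T_{y\star}[\Sigma_e\to\Pic^d(C)]=\big(\exp(\theta\Delta)\one_e\big)(0) && \text{and} && \chi_y(\Sigma_e)=(\Delta^g\one_e)(0).
\end{align*}
\end{thm}

\begin{proof}
Let $\mathcal L$ be a Poincar\'e bundle on $\Pic^d(C)\times C$ which is trivial over one point of $C$, and let $\cE=(1\times f)_\star\mathcal L$. The restriction of $\cE$ to $\Pic^d(C)\times\infty$ has a filtration whose quotients are restrictions of $\mathcal L$ to points of $C$. These line bundles are topologically trivial, so the first hypothesis of Theorem~\ref{thm:heat} holds. We also have
\[
\ch R\Gamma(\cE)=\ch R\Gamma(C,\mathcal L)=d-g+1-\theta
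\]
by \cite[Chapter~VIII]{ACGH}, so the second holds too. Since the tangent bundle of $\Pic^d(C)$ is trivial, Theorem~\ref{thm:heat} gives the first formula. The second follows from (S4) and $\int\theta^g=g!$.
\end{proof}

By additivity, the Theorem determines the genus of every union of splitting loci. This includes the closure of each $\Sigma_e$, and the Brill--Noether varieties themselves.

\begin{cor}\label{cor:Wrd}
Under the same hypotheses,
\[
\chi_y\big(W^r_d(C)\big)=\sum_e(\Delta^g\one_e)(0),
\]
where the sum is over splitting types $e$ of degree $d-g+1-n$ such that $\sum_j\max(e_j+1,0)\ge r+1$.
\end{cor}

\begin{rem}
The number $(\Delta^g\one_e)(0)$ is a finite sum over walks of $g$ steps which start at $0$ and end in the support of $\one_e$. A step along an ascent has weight $1$, and a step along a descent has weight $q$. The walk may also pause, and a pause at a point with $A$ ascents and $A'$ descents has weight $-(A+qA')$. In the lowest degree $m=u(e)$ only ascending words contribute to $(\Delta^m\one_e)(0)$, and we recover the formula of Larson--Larson--Vogt \cite{LLV} for the fundamental class.
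\end{rem}

\subsection{An Example: The Theta Divisor}

Let $\Theta=W^0_{g-1}(C)$. Its complement is the splitting locus with $e=(-1,\ldots,-1)$, for which $\one_e$ is the indicator function $\delta$ of $0\in\Lambda$. As $\chi_y(\Pic^{g-1}C)=0$, we find
\[
\chi_y(\Theta)=-(\Delta^g\delta)(0).
\]
For $n=2$ the function $\ell$ identifies $\Lambda$ with $\{0,1,2,\ldots\}$, and
\begin{align*}
(\Delta\varphi)(0)=\varphi(1)-\varphi(0), && (\Delta\varphi)(m)=\varphi(m+1)-(1+q)\varphi(m)+q\,\varphi(m-1)
\end{align*}
for $m\ge1$. The walks are weighted Motzkin paths, and $(-1)^{g-1}\chi_y(\Theta)$ runs through the Narayana polynomials $1$, $1+q$, $1+3q+q^2,\ldots$. At $q=1$ these are the Catalan numbers, in agreement with \cite{Nakayashiki--Smirnov}. The first values of $(-1)^{g-1}\chi_{-1}(\Theta)$ are:
\[
\begin{array}{r||c|c|c|c|c|c}
g&2&3&4&5&6&7\\\hline
n=2&2&5&14&42&132&429\\
n=3&2&6&22&88&366&1554\\
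n=4&2&6&22&90&396&1842\\
n=5&2&6&22&90&396&1848
\end{array}
\]

The entry for $n=3$, $g=6$ can be checked directly. Here $W^2_5$ is empty, and $W^1_5$ consists of two copies of $\operatorname{Sym}^2C$, each of Euler characteristic $45$. They meet along the curve $\Sigma_{(-3,-1,1)}$, which parametrizes pairs of points in a divisor of the pencil $|K_C\otimes f^\star\cO(-2)|$. Riemann--Hurwitz and Theorem~\ref{thm:BN} both give $-24$ for the Euler characteristic of this curve, so that of $W^1_5$ is $114$. The Abel--Jacobi map from $\operatorname{Sym}^5C$ now gives $\chi_{-1}(\Theta)=-252-114=-366$.

\section{Application 2: Block Hankel Determinants}\label{sec:Hankel}

Fix ranks $r$ and $n-r$ with $0<r<n$, and an integer $d\ge\max(r,n-r,2)$. Let
\begin{align*}
M=\bigoplus_{j=1}^r\cO(-m_j) && \text{and} && L=\bigoplus_{k=1}^{n-r}\cO(l_k)
\end{align*}
be the balanced bundles of degrees $-d$ and $d$. The space $V=\Ext^1(L,M)$ has dimension $\ell=nd-r(n-r)$. Cup product with $v\in V$ is a map
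\[
A_v:H^0\big(L(-1)\big)\longrightarrow H^1\big(M(-1)\big)
\]
between spaces of dimension $d$. In monomial bases $A_v$ is made up of independent generic Hankel blocks of sizes $m_j\times l_k$. Put $F(v)=\det A_v$. The long exact cohomology sequence shows that the middle term of the extension $v$ is a trivial bundle if and only if $F(v)\ne0$.

\subsection{Polar Degrees}

Let $\mu_0,\ldots,\mu_{\ell-1}$ be the projective degrees of the gradient map $dF:\PP(V)\dashrightarrow\PP(V^\vee)$. The last of these is the \emph{polar degree} of $F$, the number of points in a general fiber. They determine the Chern--Schwartz--MacPherson class of the complement $U=\{F\ne0\}\subset\PP(V)$:
\begin{equation}\label{eq:Aluffi}
c_{SM}(U)=\sum_{j=0}^{\ell-1}\mu_j\,(-h)^j(1+h)^{\ell-1-j},
\end{equation}
where $h$ is the hyperplane class \cite{Aluffi,Huh}.

\begin{thm}\label{thm:polar}
Let $a\in\Lambda$ be the splitting type of $M\oplus L$, listed in non-decreasing order, and let $(i_1,\ldots,i_\ell)$ be an ascending word for $a$. Then
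\[
(1+t)\sum_{j=0}^{\ell-1}\mu_jt^j=\Big(\big(1+t(1-s_{i_1})\big)\cdots\big(1+t(1-s_{i_\ell})\big)\delta\Big)(0).
\]
In particular, the polar degree of $F$ is the number of sequences $b^0,\ldots,b^\ell$ in $\Lambda$ such that $b^0=b^\ell=0$ and, for $1\le j\le\ell$,
\begin{align*}
s_{i_j}b^{j-1}\ne b^{j-1} && \text{and} && b^j\in\{b^{j-1},\,s_{i_j}b^{j-1}\}.
\end{align*}
\end{thm}

\begin{proof}
Take $y=-1$. As $a$ is non-decreasing and $L$ and $M$ are balanced, \eqref{eq:normal} gives
\[
N_a=H^1\big(\End(M\oplus L)\big)=V.
\]
In particular $\ell(a)=\ell$. The subgroup $\CC^\times\subset T$ which scales $M$ acts on $V$ with weight one, and the universal extension over $V$ is equivariant for this action. Its Kodaira--Spencer map is an isomorphism at $0$. Surjectivity of that map is an open and $\CC^\times$-invariant condition, so it holds everywhere. Thus $[V/\CC^\times]\to\Bun^0$ is smooth, and in particular $F$ is not identically zero.

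Restriction to the origin identifies the cohomology of $[V/\CC^\times]$ with that of $B\CC^\times$. The weight-one generator $h$ restricts to the hyperplane class on the open substack $\PP(V)$, and $c(T\PP(V))=(1+h)^\ell$. All of the weights $\beta_j$ in Proposition~\ref{pro:restriction} restrict to $h$. By (S2) and (S5), therefore,
\begin{equation}\label{eq:csm}
c_{SM}(U)=\big((1+hs_{i_1})\cdots(1+hs_{i_\ell})\delta\big)(0).
\end{equation}
The coefficient of $h^\ell$ on the right is $\delta(a)=0$. So the right-hand sides of \eqref{eq:Aluffi} and \eqref{eq:csm} are polynomials of degree less than $\ell$ which agree modulo $h^\ell$, and hence they are equal. Substituting $h=-t/(1+t)$ and multiplying by $(1+t)^\ell$ gives the first assertion.

Comparing coefficients of $t^\ell$, we obtain
\[
\mu_{\ell-1}=\big((1-s_{i_1})\cdots(1-s_{i_\ell})\delta\big)(0).
\]
Expand this as a sum over closed walks from $0$ which at step $j$ either stay put, with sign $+$, or apply $s_{i_j}$, with sign $-$. The two choices cancel whenever $s_{i_j}$ fixes the current point. In the remaining walks every move changes the codimension $\ell(b)$ by one, by Lemma~\ref{lem:fibers}. A closed walk thus makes an even number of moves, and contributes $+1$.
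\end{proof}

The proof uses that $L$ and $M$ are balanced, both for versality and for the equality of the weights. We do not treat unbalanced block sizes.

\subsection{Rational Curves with Prescribed Derivative}

A map $u:\PP^1\to\Gr(r,n)$ of degree $d$ pulls the tautological sequence back to a sequence $0\to M_u\to\cO^n\to L_u\to0$. Its derivative is a homomorphism $du:M_u\to L_u\otimes K$, where $K$ is the canonical bundle of $\PP^1$.

\begin{cor}
Let $\sigma\in\Hom(M,L\otimes K)$ be general. Up to the action of $PGL_n$, the number of maps $u:\PP^1\to\Gr(r,n)$ with $(M_u,L_u,du)\cong(M,L,\sigma)$ is the number of sequences in Theorem~\ref{thm:polar}.
\end{cor}

\begin{proof}
Suppose that $F(v)\ne0$. Trivializing the middle term of the extension $v$ gives maps $\iota:M\to\cO^n$ and $\rho:\cO^n\to L$. They define a curve in $\Gr(r,n)$ whose derivative $\sigma(v)=\rho\circ d\iota$ does not depend on the trivialization. We claim that, under Serre duality,
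\begin{equation}\label{eq:gradient}
\sigma(v)=\pm\,d\log F(v).
\end{equation}

This is a version of the classical fact that the inverse of a Hankel matrix is a Bezoutian. Identify $\cO(-1)$ with $\cO(-\infty)$ and put
\[
\kappa(z,w)=\frac{\rho(z)\iota(w)}{w-z}\in H^0\big(L(-1)\big)\otimes H^0\big(M^\vee(-1)\big).
\]
Given $s\in H^0(L(-1))$, lift it to sections $s_+$ and $s_-$ of $\cO(-1)^n$ over $|w|\le1$ and $|w|\ge1$. Up to sign, $A_vs$ is represented by the cocycle $c$ with $\iota c=s_+-s_-$. For $|z|<1$, Cauchy's formula gives
\[
\frac1{2\pi\sqrt{-1}}\oint_{|w|=1}\kappa(z,w)\,c(w)\,dw=\rho(z)s_+(z)=s(z).
\]
So $\kappa$ is the kernel of $\pm A_v^{-1}$. The derivative of $\log F$ in the direction $v'$ is $\tr(A_v^{-1}A_{v'})$, and up to sign this is the pairing of $v'$ with $\kappa(z,z)\,dz=\sigma(v)$. This proves \eqref{eq:gradient}.

The map $v\mapsto\sigma(v)$ is homogeneous of degree $-1$, so a general $\sigma$ has exactly $\mu_{\ell-1}$ preimages. Every curve that we wish to count comes from one of them. If two preimages give the same curve up to $PGL_n$, then they differ by an element of $\Aut M\times\Aut L$ which fixes $\sigma$. The stabilizer of $\sigma$ is the group of units of the endomorphism algebra of $(M,L,\sigma)$, and so is connected. It therefore acts trivially on the finite set of preimages, and the two preimages coincide.
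\end{proof}

\begin{exa*}
For $\PP^1$ the word is $0,1,0,\ldots,1,0$, of length $2d-1$, and we recover the Catalan numbers of \cite{Goldberg}.

For $\PP^2$ the word is $0,1,2,0,1,2,\ldots,0$, of length $3d-2$, up to exchanging $1$ and $2$. For $d=2,3,4,5$ we find $1,1,2,6$. In this case the gradient map is birational to the projection-ramification map of a balanced surface scroll, and the values agree with the computations of Deopurkar--Duryev--Patel \cite{DDP}.

For $\Gr(2,4)$ the word is $0,1,3$, followed by $d-2$ copies of $0,2,1,3$, followed by $0$. For $d=2,3,4,5$ we find $1,1,3,12$. The value at $d=4$ says that $\det\left(\begin{smallmatrix}X&Y\\Y&Z\end{smallmatrix}\right)$ has polar degree $3$ when $X$, $Y$ and $Z$ are generic $2\times2$ matrices.
\end{exa*}

\appendix

\section{Hirzebruch Classes on Stacks of Bundles}\label{sec:stacks}

We use the approximation method of Totaro and Edidin--Graham \cite{Edidin--Graham}, which Ohmoto applied to Chern--Schwartz--MacPherson classes \cite{Ohmoto}. A \emph{model of order $m$} for a smooth stack $\cX$ is a variety $X$ which is an open subset of a vector bundle over an open substack of $\cX$, where both open sets have complement of codimension greater than $m$. The map $X\to\cX$ is smooth, and it induces an isomorphism on cohomology in degrees up to $2m$.

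The locus in $\Bun^k$ where $E(N)$ is globally generated is the quotient of an open subset of a Quot scheme by a linearized action of a general linear group. The codimension of its complement tends to infinity with $N$. Hence $\Bun^k$ has models of every order \cite{Edidin--Graham}. Pulling back a model of $\Bun^{i-1}$ along the flag bundles $\cB\to\cB_i\to\Bun^{i-1}$ gives compatible models of $\cB$ and $\cB_i$.

Let $\cX$ be one of these stacks, and let $\mathcal Z\to\cX$ be representable by quasi-projective morphisms. In degrees up to $2m$, define $S(\mathcal Z\to\cX)$ to be $S(\mathcal Z\times_\cX X\to X)$, where $X$ is a model of order $m$. If $B\to\cX$ is a smooth map from a variety, then $B\times_\cX X$ is a model of order $m$ for $B$ and is smooth over $X$. Applying (S2) to its two projections shows that the pull-back of $S(\mathcal Z\to\cX)$ to $B$ equals $S(\mathcal Z\times_\cX B\to B)$ in degrees up to $2m$. Taking $B$ to be another model shows that the definition is independent of $X$. Properties (S1)--(S3) now follow, degree by degree, from the same properties on the models.

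\end{document}
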